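# Two-Dimensional Pattern Matching in Linear Time and Constant Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-dimensional string is a rectangular array of symbols. The *Two-Dimensional Matching Problem* asks for all occurrences of one such array, the pattern, in another, the text. In one dimension, Galil and Seiferas achieved linear time and constant space simultaneously. In two dimensions, the best known linear-time algorithm, given by Crochemore, Gąsieniec, Plandowski and Rytter in 1995, needs a logarithmic number of words to preprocess the pattern.

We give a deterministic algorithm that takes linear time and uses $O(1)$ words, preprocessing included. It handles rectangular patterns of any shape, does not modify its input, and compares symbols only for equality.

## 1 Introduction

A two-dimensional string is a rectangular array of symbols, such as the pixels of an image. In the *Two-Dimensional Matching Problem* we are given an $h\times w$ pattern $P$ and an $H\times W$ text $T$, with $h\le H$ and $w\le W$. We must list all shifts $t$ such that $T[y+t]=P[y]$ for every cell $y$ of $P$.

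We study the problem with read-only input and ask how much working memory a linear-time algorithm needs. For ordinary strings, a constant number of words is enough. We show that the same holds in two dimensions.

**Related work.** Galil and Seiferas [10] gave the first linear-time, constant-space string matching algorithm that is deterministic and uses only equality tests. Crochemore and Perrin [6] gave another, for ordered alphabets, based on critical factorizations.

In two dimensions, the algorithms of Bird [4] and Baker [3] take linear time over a fixed alphabet. Linear time over arbitrary alphabets required a theory of two-dimensional periodicity [1]. It was reached by Amir, Benson and Farach [2] for the search, and by Galil and Park [9] for the preprocessing. All of these algorithms store tables as large as the pattern.

The closest earlier result is due to Crochemore, Gąsieniec, Plandowski and Rytter [5]. For a pattern of side $m$, their linear-time algorithm searches with $O(1)$ words but preprocesses with $O(\log m)$ words. We know of no later improvement, and recent work still quotes this bound [7].

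We use several ideas from this literature. Describing nested windows by a few bits per scale is the zooming method of [5, 11]. Passing candidates through geometrically growing windows, with close candidates grouped into arithmetic progressions, is familiar from streaming pattern matching [14].

**Our results.** We present an algorithm, *Match*, that is optimal in both time and the number of words.

**Theorem 1.1 (Match).** *Algorithm Match reports every occurrence of an $h\times w$ pattern in an $H\times W$ text exactly once. It is deterministic and accesses the input only by testing two cells for equality. Including all preprocessing, it takes $O(HW)$ time and uses $O(1)$ words.*

The algorithm has three main ingredients.

1. *Zoom* (Section 5) finds either a periodic lattice structure in the middle of $P$ or a *critical cell*. At every scale, nearby occurrences of the window around a critical cell are collinear.
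2. *Simple Find* (Section 3) searches for these windows along a Hilbert curve. A failed attempt rules out a stretch of the curve whose length pays for the attempt. This procedure needs one direction vector per scale, and hence logarithmically many words.
3. *Find* (Section 4) recomputes the directions from the text. A suspended call forgets the low-order digits of its positions and recovers them later by searching again. The whole recursion stack then has only logarithmically many *bits*.

Section 6 combines these ingredients and treats periodic patterns. The constants are large, and we have not tried to reduce them.

## 2 Model and Definitions

We use a RAM with words of $\Theta(\log (HW))$ bits and the usual arithmetic, including multiplication and division. The input is read-only and the output is write-only. Space counts all writable memory, including the recursion stack, and *constant space* means $O(1)$ words. As in [5], these words may hold a sequence of $O(\log(HW))$ bits. A bit can be pushed onto or popped from such a sequence in constant time.

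**Normalization.** We may assume that $h$ and $w$ are powers of two. Otherwise, let $h'\le h$ and $w'\le w$ be the largest such powers, and put $e_1=(h-h',0)$ and $e_2=(0,w-w')$. For $X\in\{P,T\}$, replace $X[y]$ by
$$(X[y],\,X[y+e_1],\,X[y+e_2],\,X[y+e_1+e_2])$$
wherever this tuple is defined. The new pattern has size $h'\times w'$ and occurs at the same shifts as the old one. Each new comparison costs four old ones.

By transposing, we also assume $h\le w$. We extend both arrays to $\mathbb Z^2$ by a new blank symbol. None of these changes requires storing an array.

Let $\Omega=[0,h)\times[0,w)$. A finite set $A\subset\mathbb Z^2$ *occurs in $X$ at $t$* if $X[y+t]=P[y]$ for all $y\in A$. Our task is to list the shifts at which $\Omega$ occurs in $T$.

**Balls and tiles.** Put $q=w/h$. All distances are measured in the norm
$$\|(i,j)\|=\max(q|i|,|j|).$$
For $x\in\mathbb R^2$, the *ball* $B(x,r)$ is the rectangle of integer points within distance $r$ of $x$.

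Let $s$ be a power of two, possibly smaller than $1$. The *tiles of side $s$* form the grid partition of $\mathbb Z^2$, aligned at the origin, into rectangles with $\max(1,s/q)$ rows and $\max(1,s)$ columns. Such a tile has diameter less than $s$, and we write $\operatorname{vol}(s)$ for its number of cells. Its *corner* is its top left cell. We have
$$|B(x,as)|\le(2a+1)^2\operatorname{vol}(s).\tag{1}$$

Fix $b=2^{11}$. For each *level* $k\ge0$, define
$$s_k=b^{k-2},\qquad \sigma_k=4s_{k+1},\qquad r_k=b^k,\qquad V_k=\operatorname{vol}(s_k).$$
Then $r_k=512\sigma_k$ and $V_0=V_1=V_2=1$. For $k\ge2$ we have $bV_k\le V_{k+1}\le b^2V_k$. All levels that we use are $O(\log w)$.

A *$k$-tile* is a tile of side $s_k$. For a $k$-tile $E$, let $N(E)$ be the rectangle of integer points within distance $s_k$ of $E$. Its diameter is less than $3s_k$.

A *segment* is a set $\{t_0+iv:0\le i<\kappa\}$, where $t_0,v\in\mathbb Z^2$ and $v\ne0$. The integer points of a line inside a rectangle form a segment. Given an integer point and an integer direction of the line, this segment is computed with one gcd computation, whose cost is always dominated by other work.

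We need three tools, which are proved in the appendix.

**Lemma 2.1 (Line).** *Let $A$ be a rectangle and $G$ a segment. The shifts in $G$ at which $A$ occurs in $X$ can be listed in order in $O(|A+G|)$ time and constant space.*

The second tool is a two-dimensional periodicity lemma of a familiar kind (compare [1, 13]). Write $\langle u,v\rangle=\mathbb Zu+\mathbb Zv$. A *period* of an array $F$ on $\mathbb Z^2$ is a vector $\lambda$ with $F[y+\lambda]=F[y]$ for all $y$.

**Lemma 2.2.** *Let $u,v\in\mathbb Z^2$ be linearly independent and of norm at most $\sigma$.*

*(a) Every ball of radius $\sigma$ meets every coset of $\langle u,v\rangle$ in $\mathbb Z^2$.*

*(b) Suppose that $r\ge2\sigma$ and that $B(x,r)$ occurs in $P$ at $u$ and at $v$. Then some array $F$ with periods $u$ and $v$ agrees with $P$ on $B(x,r-\sigma)$. For any $y$, a cell of $P$ holding $F[y]$ can be computed in constant time.*

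The third tool treats the four corners of a rectangle separately. A similar decomposition is used for quantum matching in [8].

**Lemma 2.3.** *Suppose that some cells are marked, and that a mark can be tested in constant time and space. Let $I$ and $D$ be rectangles with at most $h$ rows and $w$ columns, such that the translates $I+t$ for $t\in D$ have a common cell. The shifts $t\in D$ for which $I+t$ has no marked cell can be listed in $O(hw)$ time and constant space.*

## 3 Algorithm Simple Find

In this section we search for a window around a suitable cell of the pattern. For now we allow a table with one entry per level.

**Definition 1 (Critical cell).** For a cell $z$ and a level $k$, put
$$Q_k=B(z,4r_k),\qquad \Gamma_k=\{v\in B(0,\sigma_k): B(z,3r_k)\text{ occurs in }P\text{ at }v\}.$$
The cell $z$ is *$\ell$-critical* if each of $\Gamma_0,\dots,\Gamma_\ell$ lies on a line through the origin. A level $k\le\ell$ is *dense* if $\Gamma_k$ contains a nonzero vector of norm at most $3s_k$, and *sparse* otherwise. The *flags* of $z$ are the $\ell+1$ bits that record which levels are dense.

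Since $\sigma_0<1$, every cell is $0$-critical. Since $3s_1<1$, levels $0$ and $1$ are never dense. In this section and the next we fix an $\ell$-critical cell $z$, its flags, and an array $X\in\{P,T\}$.

**Observation 1.** *Let $k\le\ell$.*

*(a) If $Q_k$ occurs at $t$ and $t'$, and $\|t'-t\|\le\sigma_k$, then $t'-t\in\Gamma_k$.*

*(b) If $k$ is sparse and $E$ is a $k$-tile, then $Q_k$ occurs at no more than one shift in $N(E)$.*

*(c) If $k$ is dense, then $\Gamma_{k-1}$ and $\Gamma_k$ span the same line. Moreover, whenever $Q_k$ occurs at $c$, the window $Q_{k-1}$ occurs at some other shift within distance $3s_k$ of $c$.*

*Proof.* For (a), put $v=t'-t$. If $y\in B(z,3r_k)$, then $y+v\in Q_k$. Hence $P[y+v]=X[y+v+t]=X[y+t']=P[y]$.

Part (b) follows from (a), because $N(E)$ has diameter less than $3s_k$.

For (c), take a nonzero $v\in\Gamma_k$ with $\|v\|\le3s_k\le\sigma_{k-1}$. It also belongs to $\Gamma_{k-1}$, so it spans both lines. For $y\in Q_{k-1}\subseteq B(z,3r_k)$ we have $X[y+v+c]=P[y+v]=P[y]$. Thus $Q_{k-1}$ occurs at $c+v$. ∎

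*Simple Find*$(j,D)$ takes a level $j\le\ell$ and a $j$-tile $D$. It returns either a shift in $N(D)$ at which $Q_j$ occurs, or "none". It may answer "none" only if $Q_j$ occurs at no shift in $D$. For every dense level $k$, it is given a nonzero integer vector $g_k$ on the line spanned by $\Gamma_k$.

**The scan.** We traverse the tiles inside $D$ depth first.

- A tile of side $s>q$ has four children, which we visit in the order of the Hilbert curve [12].
- A tile of side $1<s\le q$ lies in one row. It has two children, which we visit from left to right.

For every $s\ge q$, consecutive tiles of side $s$ then share a side. The traversal takes $O(V_j)$ time. It stores the current tile and, for each ancestor, $O(1)$ bits giving a child number and an orientation.

On reaching a shift $p$, the algorithm starts a *climb*. Let $E_k$ be the $k$-tile containing $p$. The climb either finds an answer or ends with a *height* $\eta\le j$, having established that $Q_j$ occurs nowhere in $N(E_\eta)$. In the latter case the traversal resumes after $E_\eta$, and the next climb starts at the first subsequent shift outside $N(E_\eta)$. If the traversal ends, the answer is "none".

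**Memory invariants.** Before step $k$ of a climb, the algorithm holds:

1. the tile $E_k$ and the traversal stack from $D$ down to $E_k$;
2. a shift $c\in N(E_k)$ at which $Q_k$ occurs.

The shift $p$ itself is not retained.

**Maintenance.** First test whether $Q_0$ occurs at $p$. If it does not, the climb ends with height $0$. Otherwise set $c=p$ and perform steps $k=0,\dots,j-1$.

- *If $k$ is sparse,* test directly whether $Q_{k+1}$ occurs at $c$. If it does not, end with height $k$.
- *If $k$ is dense,* use Lemma 2.1 to search for $Q_{k+1}$ on the segment $(c+\mathbb Rg_k)\cap N(E_{k+1})$. If an occurrence is found, it becomes the new $c$. Otherwise end with height $k+1$.

If all steps succeed, return $c$. We give this final climb height $j$.

The next lemma is what keeps the costs of the different levels from adding up.

**Lemma 3.1.** *If the climbs of one call have heights $\eta_1,\eta_2,\dots$, then $\sum_iV_{\eta_i}\le6V_j$.*

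*Proof.* The last climb contributes at most $V_j$. Consider any other climb, with start $p$ and height $\eta$, and let $p'$ be the next start. Then $\|p'-p\|>s_\eta$. Call the difference between the ranks of $p'$ and $p$ in the scan the *gap*.

Suppose that $s_\eta>q$. Two cells in equal or consecutive tiles of side $s_\eta/2$ are at distance less than $s_\eta$. So a whole tile of that side lies between $p$ and $p'$ in the scan, and the gap is at least $V_\eta/4$.

Suppose that $s_\eta\le q$, so that $V_\eta=\max(1,s_\eta)$. If $p$ and $p'$ lie in the same tile of side $q$, the gap is at least $V_\eta$. Otherwise $p$ is the last start in its tile of side $q$. This tile lies in $D$ and has $q\ge V_\eta$ cells, and we charge the climb to it.

The gaps sum to at most $V_j$, and so do the sizes of the charged tiles. The total is at most $V_j+4V_j+V_j$. ∎

**Lemma 3.2.** *Simple Find$(j,D)$ is correct and takes $O(V_j)$ time.*

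*Proof.* The windows $Q_k$ increase with $k$, and so do the sets $N(E_k)$. A successful step therefore preserves the invariants.

In a sparse step, Observation 1(b) shows that $c$ is the only possible occurrence of $Q_{k+1}$ in $N(E_k)$. In a dense step, every occurrence in $N(E_{k+1})$ is within distance $3s_{k+1}\le\sigma_k$ of $c$. By Observation 1(a), it lies on the searched segment. Hence no occurrence of $Q_j$ is skipped.

Step $k$ takes $O(V_k)$ time, and a climb of height $\eta$ performs only steps $k\le\eta$. Such a climb thus takes $O(V_\eta)$ time, and Lemma 3.1 gives the bound. ∎

## 4 A space-efficient version

We now remove the table of vectors $g_k$. By Observation 1(c), a suitable vector is the difference of two nearby occurrences of $Q_{k-1}$, and these can be found recursively.

We cannot keep one exact occurrence while searching for the other, since this would cost a word at every depth of the recursion. Instead we remember each occurrence by a tile in which it is unique. We then refine the two tiles alternately.

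### 4.1 Algorithm Find

*Find* is *Simple Find* with $g_k$ obtained as follows at a dense step $k$.

If $k-1$ is dense, keep the vector used in the preceding step. This is valid by Observation 1(c).

If $k-1$ is sparse, run the procedure below. For $i>0$, let $i^-$ denote the largest sparse level below $i$.

**Procedure Direction$(k,c)$.**

1. Let $C$ be the $(k-1)$-tile containing $c$, and forget $c$.
2. For each $(k-1)$-tile $C''$ at distance at most $3s_k$ from $C$, call *Find*$(k-1,C'')$. Stop when a call returns a shift $c'\notin C$. Let $C'$ be the $(k-1)$-tile containing $c'$, and forget $c'$.
3. Set $i=k-1$. While $i>0$:
   - replace $C$ by the $i^-$-tile containing the result of *Find*$(i,C)$;
   - replace $C'$ by the $i^-$-tile containing the result of *Find*$(i,C')$;
   - set $i=i^-$.
4. The tiles $C$ and $C'$ are now single cells. Restore $c$ and $c'$ from them, and set $g_k=c'-c$.

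### 4.2 Analysis of the Algorithm

**Lemma 4.1.** *Find is correct.*

*Proof.* We use induction on the level of the call. It suffices to show that *Direction* restores $c$ and produces a valid $g_k$.

By Observation 1(c), $Q_{k-1}$ occurs at some shift other than $c$ in one of the tiles $C''$. Since $k-1$ is sparse, Observation 1(b) shows that this shift is outside $C$ and that the call on its tile returns it. So step 2 finds some $c'$.

Whichever $c'$ is found, it lies in $N(C'')$ for one of the tiles tried. Therefore
$$0<\|c'-c\|\le3s_k+3s_{k-1}\le\sigma_{k-1}.$$
By Observation 1(a) and (c), the vector $c'-c$ spans the required line.

Throughout step 3, the level $i$ is sparse and $Q_i$ occurs at $c\in C$ and at $c'\in C'$. By Observation 1(b), the two calls must return exactly $c$ and $c'$. This preserves the invariant until the tiles are single cells. ∎

**Lemma 4.2.** *Find uses constant space.*

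*Proof.* The array name $X$, the cell $z$ and the flags are global. The running call uses $O(1)$ working registers, which all calls share. Before returning, a call unwinds its traversal stack down to a bottom marker. This restores its own arguments.

Suppose that *Find*$(j,D)$ is at step $k$ of a climb and makes a call of level $i$. To continue afterwards, it needs only:

- its traversal stack from $D$ to $E_k$, which has $O(j-k)$ bits and stays where it is;
- the number $k-i$ and the point of resumption;
- the tiles $E_k$ and $C$, and $C'$ if it is defined.

The loop variable $C''$ is the argument of the call, so it need not be saved. Neither an earlier direction nor an earlier excluded region is needed again.

Each of the tiles to be saved has level at least $i^-$ and lies within distance $O(s_k)$ of the argument tile. We store its offset from the argument tile, counted in $i^-$-tiles. This takes $O(k-i^-)$ bits. The suspended call therefore occupies $O(j-i^-)$ bits in total.

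Let $j_0>j_1>\dots>j_t$ be the levels of the calls in progress, and put $j_{t+1}=j_{t+2}=0$. All recursive calls are made at sparse levels, so $j_{a+2}\le j_{a+1}^-$ for $a<t$. The number of bits on the stack is thus
$$O\Big(1+\sum_{a=0}^{t}(j_a-j_{a+2})\Big)=O(1+j_0+j_1),$$
which fits in $O(1)$ words. ∎

**Lemma 4.3.** *Find$(j,D)$ takes $O(V_j)$ time.*

*Proof.* The *volume* of a call is the size of its argument tile.

At step $k$, *Direction* makes $O(k)$ calls and spends $O(k)$ time on bookkeeping for each. This is $O(V_k)$ in total. By the proof of Lemma 3.2, the time of any call, excluding its recursive calls, is therefore linear in its volume.

The tiles in step 2 of *Direction* are disjoint and lie in $B(c,4s_k)$. By (1), their total volume is at most $81V_k$. The calls in step 3 have total volume at most $2\sum_{i=1}^{k-1}V_i\le2V_k$.

A climb of height $\eta$ performs dense steps only for $2\le k\le\eta-1$. So the calls it makes have total volume at most
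$$83\sum_{k=2}^{\eta-1}V_k\le\frac{166}{b}V_\eta .$$
By Lemma 3.1, the calls made directly by *Find*$(j,D)$ have total volume at most $996V_j/b\le V_j/2$. The total volume thus at least halves with each depth of recursion, and its sum over all depths is at most $2V_j$. ∎

We will use *Find* in the following form.

**Corollary 4.4.** *Suppose we are given an $\ell$-critical cell with its flags, and a rectangle $Z$ of diameter $O(r_\ell)$. Each of the following takes $O(V_\ell)$ time and constant space:*

*(a) computing $O(1)$ disjoint segments in $Z$ that contain all shifts in $Z$ at which $Q_\ell$ occurs in $X$;*

*(b) listing the shifts in $Z$ at which a given rectangle $A\supseteq Q_\ell$ of diameter $O(r_\ell)$ occurs in $X$.*

*Proof.* Run *Find*$(\ell,D)$ for each of the $O(1)$ tiles $D$ of level $\ell$ that meet $Z$. Discard $D$ if the answer is "none". Otherwise let $c$ be the answer.

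If $\ell$ is sparse, output $\{c\}\cap D\cap Z$. If $\ell$ is dense, obtain $g_\ell$ as in a further step of the successful climb, and output $(c+\mathbb Rg_\ell)\cap D\cap Z$. Observation 1 gives (a). Applying Lemma 2.1 to each segment gives (b). ∎

## 5 Algorithm Zoom

This section computes critical cells. The search for the windows of one level is used to certify the next level.

**Lemma 5.1.** *Given a cell $x$ and a level $k$, Algorithm Zoom$(x,k)$ takes $O(V_k)$ time and constant space. It returns a level $\ell$ and an $\ell$-critical cell $z$ with its flags, together with one of two outcomes.*

- *Critical outcome: $\ell=k$ and $\|z-x\|\le2r_k$.*
- *Lattice outcome: $\ell<k$ and $\|z-x\|\le2r_{\ell+1}$. The algorithm also returns independent vectors $u,v$ of norm at most $\sigma_{\ell+1}$ at which $B(x,r_k)$ occurs in $P$.*

For $k=0$, return $z=x$ with the critical outcome. For $k>0$, proceed as follows.

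1. Call *Zoom*$(x,k-1)$. If the outcome is critical, go to step 3.
2. Let $u,v$ be the returned vectors. Call a cell $y$ a *violation* if $P[y+u]\ne P[y]$ or $P[y+v]\ne P[y]$.
   - If $B(x,r_k)$ contains no violation, return the result of step 1.
   - Otherwise let $y$ be a violation nearest to $x$. Choose $x'$ so that $x'-x$ is the corner of the $(k-1)$-tile containing $y-x$. Discard $y$ and the result of step 1, and call *Zoom*$(x',k-1)$. We show below that its outcome is critical.
3. Let $z$ be the $(k-1)$-critical cell just obtained. List $\Gamma_k$ by Corollary 4.4(b), with $X=P$, $A=B(z,3r_k)$ and $Z=B(0,\sigma_k)$.
   - If the list contains two independent vectors, return them with $z$, its flags and $\ell=k-1$. This is the lattice outcome.
   - Otherwise compute the flag of level $k$ from the list, and return the critical outcome.

*Proof of Lemma 5.1.* Suppose that the call in step 2 has the lattice outcome, with vectors $u',v'$. Put $\sigma=\sigma_{k-1}$, so that $u,v,u',v'$ all have norm at most $\sigma$. By Lemma 2.2(b), $P$ agrees on $B(x',5\sigma)$ with an array that has periods $u'$ and $v'$.

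The ball $B(x,r_{k-1})$ contains no violation, so $\|y-x\|>2\sigma$. Let $y^\circ$ be the real point at distance $2\sigma$ from $y$ in the direction of $x$. By Lemma 2.2(a), there is a cell $y'\in B(y^\circ,\sigma)$ with $y'-y\in\langle u',v'\rangle$.

The six cells $y,\ y+u,\ y+v,\ y',\ y'+u,\ y'+v$ lie in $B(x',5\sigma)$. Hence $y'$ is also a violation. It is closer to $x$ than $y$ is, a contradiction.

In step 3 we have
$$\|z-x\|\le r_k+s_{k-1}+2r_{k-1}\le2r_k.$$
Thus $B(x,r_k)\subseteq B(z,3r_k)$, and both outcomes of step 3 are valid. The return in step 2 is valid by the definition of a violation.

A call makes at most two recursive calls and does $O(V_k)$ other work. Since $V_{k+1}\ge bV_k$ for $k\ge2$, the total time is $O(V_k)$.

A suspended call stores only its point of resumption and, in step 2, the index of the tile containing $y-x$. There are $O(1)$ possibilities for this index, and it allows $x$ to be restored from $x'$. So the stack has $O(k)$ bits. Step 3 makes no call to *Zoom*, and it processes its list one element at a time. ∎

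## 6 Algorithm Match

If $h<16b^3$, apply Lemma 2.1 with $A=\Omega$ to each row of shifts. This takes $O(hHW)=O(HW)$ time. From now on we assume $h\ge16b^3$.

Let $K$ be the largest level with $16r_K\le w$. Then $s_K>q$, $s_K=\Theta(w)$ and $V_K=\Theta(hw)$. The possible shifts are covered by $O(HW/(hw))$ tiles of level $K$, which we call *blocks*. It suffices to handle each block in $O(hw)$ time.

Let $o=(\frac{h-1}2,\frac{w-1}2)$, so that
$$\Omega=\{y\in\mathbb Z^2:\|y-o\|<w/2\}.$$
Run *Zoom*$(x,K)$ with $x=(h/2,w/2)$, and let $z$ and $\ell$ be its result. We have $Q_\ell\subseteq B(x,6r_K)\subseteq\Omega$.

If $\ell\ge K-1$, then Corollary 4.4(b) with $A=\Omega$ handles each block in $O(hw)$ time. It remains to treat the case $\ell\le K-2$, in which the outcome is a lattice.

### 6.1 Structural Properties

Let $u,v$ be the returned vectors. Their norms are at most $\sigma_{\ell+1}\le4s_K$. Lemma 2.2 gives an array $F$ with periods $u,v$ that agrees with $P$ on $B(o,r_K/2)$. Let $\Lambda$ be the lattice of all periods of $F$.

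**Lemma 6.1.** *A basis of $\Lambda$ can be computed in $O(hw)$ time and constant space. Within the same bounds, for any block $D$, we can either establish that $P$ has no occurrence in $D$, or find a shift $c$ such that all its occurrences in $D$ lie in $c+\Lambda$.*

*Proof.* Put $A=B(z,r_{\ell+1})$. This ball contains $Q_\ell$ and meets every coset of $\langle u,v\rangle$. If $\|\lambda\|\le5s_K$, then
$$A+\lambda\subseteq B(o,\,3r_{K-1}+6s_K)\subseteq B(o,r_K/2).$$
For such $\lambda$, it follows that
$$A\text{ occurs in }P\text{ at }\lambda\iff\lambda\in\Lambda.\tag{2}$$

Corollary 4.4(b) therefore lists $\Lambda\cap B(0,\sigma_{\ell+1})$. While it does so, maintain a closed triangle, initially with vertices $0,u,v$. Whenever a listed vector lies in the triangle and is not a vertex, let it replace a nonzero vertex, chosen so that the triangle stays nondegenerate.

The triangle only shrinks, and a replaced vertex no longer lies in it. So the final triangle contains no point of $\Lambda$ other than its vertices. Its nonzero vertices thus form a basis of $\Lambda$.

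Now let $t_0$ be the corner of $D$. Use Corollary 4.4(b) to find a shift $c\in B(t_0,\sigma_{\ell+1})$ at which $A$ occurs in $T$, if there is one.

Suppose that $P$ occurs at $t\in D$. Every $t'\in B(t_0,\sigma_{\ell+1})$ satisfies $\|t'-t\|\le5s_K$. Hence $A$ occurs in $T$ at $t'$ exactly when it occurs in $P$ at $t'-t$. By (2), this holds exactly when $t'-t\in\Lambda$. Lemma 2.2(a) now shows that $c$ exists, and every possible choice satisfies $t\in c+\Lambda$. ∎

With the basis we can test membership in $\Lambda$ in constant time. Fix a block $D$ and its shift $c$.

A cell $y\in\Omega$ is a *defect* if $P[y]\ne F[y]$. A text cell $y$ is *marked* if $T[y]\ne F[y-c]$. For $t\in c+\Lambda$ we have $F[y+t-c]=F[y]$, which gives the following.

**Observation 2.** *Let $t\in c+\Lambda$ and $y\in\Omega$. If $y$ is not a defect, then $T[y+t]=P[y]$ if and only if $y+t$ is unmarked. If $y$ is a defect and $T[y+t]=P[y]$, then $y+t$ is marked.*

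If there are no defects, apply Lemma 2.3 with $I=\Omega$ and report the listed shifts that lie in $c+\Lambda$. This finishes the block.

Otherwise, scan $P$ for a defect $y^*$ nearest to $o$. We have $\|y^*-o\|>r_K/2$. Put $d=w/2-\|y^*-o\|$, and let $\delta$ be the smallest power of two that is at least $\max(d,q)$. The defect confines the occurrences to a few lines in each tile of side $\delta$.

**Lemma 6.2.** *Let $E$ be a tile of side $\delta$. In $O(\operatorname{vol}(\delta))$ time and constant space, we can compute $O(1)$ disjoint segments in $E\cap D$ that contain all occurrences of $P$ in $E\cap D$.*

*Proof.* If $\delta\le8q$, take the rows of $E\cap D$. Otherwise $d>\delta/2\ge8$. Let $k$ be the largest level with $8r_k\le d$. Then $k\le K$ and $r_k=\Theta(\delta)$. Run *Zoom*$(y^*,k)$.

If the outcome is critical, the level-$k$ window of the returned cell lies in $B(y^*,6r_k)\subseteq\Omega$. Corollary 4.4(a) then gives the segments.

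Otherwise put $\sigma=\sigma_k$. By Lemma 2.2(b), $P$ agrees on $B(y^*,5\sigma)$ with an array $F'$ that has independent periods $u',v'$ of norm at most $\sigma$. We claim that $\Lambda$ does not contain two independent vectors $\lambda_1,\lambda_2$ of norm at most $\sigma$.

Suppose that it does. Let $y^\circ$ be the real point at distance $3\sigma$ from $y^*$ in the direction of $o$. It lies between these two points, since $3\sigma<r_K/2$. The ball $B(y^\circ,2\sigma)$ lies in $B(y^*,5\sigma)$, and all its cells are closer to $o$ than $y^*$ is. Hence $F=P=F'$ on this ball.

For $y\in B(y^\circ,\sigma)$ and $i=1,2$, we get
$$F'[y+\lambda_i]=F[y+\lambda_i]=F[y]=F'[y].$$
This smaller ball meets every coset of $\langle u',v'\rangle$, so $\lambda_1$ and $\lambda_2$ are periods of $F'$. It also meets every coset of $\langle\lambda_1,\lambda_2\rangle$, so $F=F'$ everywhere. But then $P[y^*]=F'[y^*]=F[y^*]$, a contradiction.

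By the claim, the points of $c+\Lambda$ in any $k$-tile are collinear. We find their line by scanning the tile. Only $O(1)$ tiles of level $k$ meet $E$. ∎

If $\delta\ge s_K$, the block lies in one tile of side $\delta\le w$. Lemma 6.2, followed by Lemma 2.1 with $A=\Omega$, then finishes it in $O(hw)$ time.

We are left with $q\le\delta<s_K$. In this case all defects lie in a thin frame along the boundary of $P$. Define
$$I=\{y\in\Omega:\|y-o\|<w/2-2\delta\},\qquad I'=\{y\in\Omega:\|y-o\|<w/2-3\delta\}.$$
Partition $D$ into tiles of side $\delta$. Such a tile $E$, with corner $t_E$, is *active* if $I+t_E$ contains no marked cell and $y^*+E$ contains a marked cell.

**Lemma 6.3.**

*(a) Every occurrence of $P$ in $D$ lies in an active tile.*

*(b) If $t\in c+\Lambda$ lies in an active tile, then $I'$ occurs in $T$ at $t$.*

*(c) There are $O(w/\delta)$ active tiles.*

*Proof.* No cell with $\|y-o\|<w/2-\delta$ is a defect, and $\|t-t_E\|<\delta$ for every $t\in E$.

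Suppose that $P$ occurs at $t\in E$. The set $I+t_E-t$ lies in $\Omega$ and contains no defect. By Observation 2, $I+t_E$ is unmarked and $y^*+t$ is marked. This proves (a).

For (b), note that $I'$ contains no defect and that $I'+t\subseteq I+t_E$. Now apply Observation 2.

For (c), let $e=(\pm\delta/q,\pm\delta)$, with each sign chosen to point from $y^*$ towards $o$ in its coordinate. Suppose that $E$ and $E-je$ are both active, with $j\ge3$. Both lie in $D$, so $j\delta<s_K<w/4$. Therefore
$$\|y^*+je-o\|\le\max(\|y^*-o\|-j\delta,\ j\delta)\le w/2-j\delta.$$

Choose $t\in E$ such that $y^*+t$ is marked. The inequality gives $y^*+je+(t-t_E)\in I$. Hence the marked cell $y^*+t$ lies in $I+t_E-je$, which contradicts the activity of $E-je$.

So each diagonal of tiles in direction $e$ contains at most three active tiles. There are fewer than $2s_K/\delta$ such diagonals. ∎

### 6.2 Analysis of the Algorithm

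*Proof of Theorem 1.1.* We have handled all cases except the one in which $\ell\le K-2$, there is a defect, and $\delta<s_K$. In this case we process each block as follows.

1. Use Lemma 2.3 to list the shifts $t\in D$ for which $I+t$ is unmarked.
2. Whenever a listed shift is the corner of a tile $E$ of side $\delta$, scan $y^*+E$ to decide whether $E$ is active.
3. If $E$ is active, compute the segments of Lemma 6.2.
4. Write $\Omega\setminus I'$ as a union of four rectangles along the sides of $\Omega$. On each segment, run Lemma 2.1 for these four rectangles and intersect the four ordered lists as they are produced. Report the common shifts that lie in $c+\Lambda$.

By Lemmas 6.1, 6.2 and 6.3(a), every occurrence in the block is reported. By Lemma 6.3(b), every reported shift is an occurrence. Blocks, tiles and segments are disjoint, so no shift is reported twice.

Steps 1 and 2 take $O(hw)$ time. For one active tile, step 3 takes $O(\operatorname{vol}(\delta))=O(\delta h)$ time.

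In step 4, each of the four rectangles has size $O(\delta/q)\times O(w)$ or $O(h)\times O(\delta)$. The same bounds hold for its sum with $E$. Since $w/q=h$, step 4 also takes $O(\delta h)$ time per active tile. By Lemma 6.3(c), the whole block takes $O(hw)$ time.

The preprocessing takes $O(hw)$ time and there are $O(HW/(hw))$ blocks, so the total time is $O(HW)$. At any moment, *Match* has only a constant number of subroutines in progress. Each of them uses constant space, including its own recursion. ∎

# Appendix

## A Algorithm Line

We use the following result.

**Theorem A.1 (Galil and Seiferas [10]).** *The occurrences of one read-only string in another can be listed from left to right, deterministically, in linear time and constant space, using only equality tests on symbols.*

Strings are indexed from $0$. An integer $a\ge1$ is a *period* of a string $p$ if $p[j+a]=p[j]$ whenever $j+a<|p|$. Reducing $j$ modulo $\pi$ gives the following.

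**Observation 3.** *Let $\pi$ be a period of $p$. If $p[j+a]=p[j]$ for all $j<\pi$ with $j+a<|p|$, then $a$ is a period of $p$.*

*Proof of Lemma 2.1.* Let $G=\{t_0+iv:0\le i<\kappa\}$. Split $A$ into maximal chains $y,y+v,y+2v,\dots$. Their first cells form the set $A\setminus(A+v)$. This is a union of at most two disjoint rectangles, so the chains can be enumerated in constant time each.

A chain starting at $y$ spells a string $p$ in $P$. Define a string $\tau_p$ by $\tau_p[j]=X[y+t_0+jv]$ for $0\le j<|p|+\kappa-1$. Then $A$ occurs at $t_0+iv$ exactly when every $p$ occurs in its $\tau_p$ at position $i$.

Let $n$ be the number of chains and $L$ their maximum length. Since $A$ is convex, different chains lie in different cosets of $\mathbb Zv$. Hence
$$n\kappa\le\sum_p|\tau_p|=|A+G|.$$
If $A$ has $a_1$ rows and $a_2$ columns, then $n\le|v_1|a_2+|v_2|a_1$, and $(L-1)|v_i|<a_i$ for $i=1,2$. Together with $n\le|A|$, this gives $nL\le3|A|$. It therefore suffices to achieve time $O(n(\kappa+L))$.

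*Preprocessing.* For each $p$, use Theorem A.1 to find the first positive position at which its prefix of length $\lceil|p|/2\rceil$ occurs in $p$. If this position exists and is a period of $p$, call it $\pi(p)$. Otherwise set $\pi(p)=|p|$.

If the shortest period of $p$ is at most $|p|/2$, then it equals $\pi(p)$ by Observation 3. So in all cases $\pi(p)$ is a period of $p$, and the shortest period is at least $\pi(p)/2$.

We retain only $\Pi=\max_p\pi(p)$ and one chain $p^*$ attaining this maximum. The *candidates* are the occurrences of $p^*$ in $\tau_{p^*}$. Theorem A.1 produces them in order, and any two are at least $\Pi/2$ apart.

*Processing a candidate $i$.* Let $\Delta$ be its distance from the last reported position, with $\Delta=\infty$ if there is none.

1. In round $j=0,1,\dots$, compare $p[j]$ with $\tau_p[i+j]$ for every chain longer than $j$. Stop at the first mismatch, or after $\min(\Pi+\Delta,L)$ rounds. Let $\rho$ be the number of rounds completed without a mismatch.
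2. If there was no mismatch, also compare the last $\min(\Delta,|p|)$ symbols of every $p$.
3. If there was still no mismatch, report $i$. Otherwise reject $i$ and skip all later candidates up to $i+\rho-\Pi$.

*Correctness.* Suppose that $i$ is reported. If $\Delta=\infty$, all symbols have been compared. Otherwise every $p$ occurs at $i-\Delta$, so $\tau_p[i+j]=p[j+\Delta]$ whenever $j+\Delta<|p|$. For $j<\Pi$, step 1 showed that this symbol equals $p[j]$. By Observation 3, $\Delta$ is a period of $p$. Thus all but the last $\Delta$ symbols of $p$ match at $i$, and step 2 checked the rest.

Suppose instead that some $p$ has a mismatch at index $j_0$. Then $j_0\ge\rho$. Assume that $p$ occurs at $i+a$, where $1\le a\le\rho-\Pi$. For $j<\Pi$ we have $p[j+a]=\tau_p[i+j+a]=p[j]$, so $a$ is a period of $p$. But then
$$\tau_p[i+j_0]=p[j_0-a]=p[j_0],$$
a contradiction. Hence no occurrence is skipped.

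*Running time.* The preprocessing and the generation of candidates take $O(nL+\kappa)$ time. Processing a candidate takes $O(n(\rho+1))$ time.

For every reported candidate except the first, $\rho\le\Pi+\Delta\le3\Delta$. After a rejected candidate, the next processed candidate, if there is one, is at distance at least $\max(\Pi/2,\rho-\Pi)\ge\rho/3$. The at most two remaining candidates have $\rho\le L$. So the values $\rho+1$ sum to $O(\kappa+L)$.

*Space.* We store a constant number of indices and the state of the algorithm of Theorem A.1. ∎

## B Lattices and Unmarked Rectangles

*Proof of Lemma 2.2.* Write a real vector as $\alpha u+\beta v$. Rounding both coefficients to nearest integers changes the vector by at most $\sigma$. This proves (a), and it finds a representative of any given coset in a given ball of radius $\sigma$ in constant time.

For (b), let $y$ and $y'=y+\alpha u+\beta v$ lie in $B(x,r-\sigma)$, where $\alpha$ and $\beta$ are integers. Let $\theta$ run from $0$ to $1$, and round $\theta\alpha$ and $\theta\beta$ to nearest integers. If both rounded values change at the same moment, change them one after the other.

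This gives a walk from $y$ to $y'$ with steps $\pm u$ and $\pm v$. Every cell of the walk is within distance $\sigma$ of the straight segment from $y$ to $y'$, and so lies in $B(x,r)$. Each step therefore preserves the symbol, and $P[y]=P[y']$.

Thus $P$ is constant on the part of each coset that lies in $B(x,r-\sigma)$. By (a), this part is nonempty. Let $F$ take this constant value on the whole coset. ∎

*Proof of Lemma 2.3.* Consider the four closed quadrants whose apex is the common cell. For each quadrant $U$, the rectangle $(I+t)\cap U$ is monotone under inclusion in each coordinate of $t$.

In each row of $D$, the shifts for which this rectangle has no mark therefore form a prefix or a suffix, depending only on $U$. The endpoint of this prefix or suffix moves monotonically from row to row.

Follow the endpoint with a pointer $t$, maintaining the number of marks in $(I+t)\cap U$. Initializing the count takes $O(hw)$ time. Moving the pointer by one row takes $O(w)$ time, and moving it by one column takes $O(h)$ time. There are at most $h$ row moves and $O(h+w)=O(w)$ column moves, for a total of $O(hw)$ time.

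Advance the four pointers together. In each row of $D$, output the intersection of the four intervals. ∎
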